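# Bulk and Boundary Winding Numbers in the Relaxation of Higher-Dimensional Stochastic Processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** A translationally invariant one-dimensional stochastic process with open boundaries has a spectral gap exactly when its bulk winding number is nonzero. Here we determine what replaces this correspondence in higher dimensions, without assuming detailed balance. For processes in a convex polygon, we prove a necessary and sufficient condition for the gap in terms of the bulk velocity and the winding numbers of the edges. The gapped phase relaxes in linear time, with a cutoff at an explicit time. There is also a phase, absent in one dimension, in which the bulk drift is nonzero but the gap is exponentially small. The gap condition remains sufficient in every dimension. Finally, we drop translation invariance. In any dimension, a gap that survives weak random disorder with probability bounded away from zero survives all weak disorder. Such a gap forces a linear relaxation time and exponential localization of the steady state around a single point.

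***Introduction.—*** Winding numbers of complex spectra govern the response of non-Hermitian lattices to open boundaries [1,2]. Transition-rate matrices are non-Hermitian, and topological methods have been used to explain localized steady states and edge currents of master equations [3,4].

Sawada, Sone, Hamazaki, Ashida, and Sagawa [5] connected this topology to relaxation. They showed that a translationally invariant ergodic process in one dimension is gapped under the open boundary condition (OBC) if and only if its winding number is nonzero. They also proved a linear lower bound on the relaxation time. The matching upper bound, the cutoff, and the robustness against disorder were supported by numerics and estimates, and higher dimensions were left open.

Later work has counted localized steady states in one dimension [6], treated discrete-time chains [7], and classified stochastic topological phases by symmetry and dimension [8]. To our knowledge, none of it decides when the gap of a higher-dimensional sample stays open. One obstacle is that non-Hermitian spectra depend on the shape of the sample [9]. The closest results on boundaries come from queueing theory, where induced drifts decide whether a walk in an infinite quadrant has a steady state [10,11]. We use that idea below, but those results concern recurrence rather than the eigenvalues of a finite system.

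In this Letter, we solve the problem for convex polygons, with any finite hopping range and any number of internal states. Table I summarizes the answer. We also prove a sufficient condition and a necessary condition in every dimension, which together reduce to the Main Claim of Ref. [5] in one dimension. We then show that a disorder-stable gap implies localization and linear relaxation, even without translation invariance.

**Table I.** Phases in a convex polygon of size $N$. Here $v$ is the bulk velocity, $w_j$ are the edge winding numbers, and $n_{\rm s}$ is the number of sinks in Eq. (2).

| Winding data | Spectral gap | Relaxation time |
|---|---|---|
| $v\ne0$, all $w_j\neq0$, $n_{\rm s}=1$ | $\ge c$ | $T_*N+o(N)$, with cutoff |
| $v\ne0$, all $w_j\neq0$, $n_{\rm s}\ge2$ | $\le e^{-cN}$ | $\ge e^{cN}$ |
| $v=0$, or some $w_j=0$ | $\le CN^{-2}\log N$ | $\ge cN^2$ |

***Setup.—*** A state $\alpha=(x,\sigma)$ consists of a site $x$ in a finite set $\Lambda\subset\mathbb Z^d$ and one of at most $K$ internal labels $\sigma$. We write $|\alpha-\beta|$ for the distance between sites. The master equation is $\dot{\mathbf p}=W\mathbf p$, where $W_{\beta\alpha}$ is the rate from $\alpha$ to $\beta$. We consider families of systems with diameter of order $N$ that satisfy two conditions, with constants independent of $N$.

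- **(A1) Locality.** $W_{\beta\alpha}=0$ for $|\alpha-\beta|>l_0$. The unit of time is chosen so that $|W_{\alpha\alpha}|\le1/2$.
- **(A2) Ergodicity.** Every $\beta$ can be reached from every $\alpha$ in at most $r(1+|\alpha-\beta|)$ jumps, each of rate at least $\delta>0$.

The letters $c,C$ denote positive constants independent of $N$, and $N$ is always large.

Let $\pi$ be the steady state. The gap $\Delta$ is the minimum of $-\mathrm{Re}\,z$ over the nonzero eigenvalues $z$ of $W$. With $\mathbf e_\alpha$ the unit vector at $\alpha$, put

$$D_\alpha(t)=\tfrac12\|e^{tW}\mathbf e_\alpha-\pi\|_1,\qquad \tau(\varepsilon)=\inf\{t:\max_\alpha D_\alpha(t)\le\varepsilon\}.$$

The relaxation time is $\tau=\tau(1/4)$. A cutoff means that $\tau(\varepsilon)/\tau\to1$ for every $\varepsilon\in(0,1)$.

We call the gap *protected* if there are $\eta,\gamma>0$, independent of $N$, with the following property. Every transition-rate matrix of range $l_0$ whose off-diagonal entries differ from those of $W$ by at most $\eta$ has gap at least $\gamma$.

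In a *translationally invariant system*, the rates depend only on the displacement and the internal labels. We take $\Lambda=N\Pi\cap\mathbb Z^d$, where $\Pi$ is a $d$-dimensional convex polytope with integer vertices. As in Ref. [5], the OBC deletes the jumps that leave $\Lambda$ and adjusts the diagonal to conserve probability. For a box, (A2) follows from ergodicity at a single size, because larger boxes are covered by overlapping copies of that one.

***Winding numbers of the bulk and the boundary.—*** We call the $(d-1)$-dimensional faces of $\Pi$ *walls*, and we count $\Pi$ itself as a face, the *bulk*. Given a face $F$, remove all walls that do not contain it. The resulting process lives in an infinite cone $\mathcal C_F$ and is invariant under lattice translations parallel to $F$. Its state modulo these translations is a Markov chain, the *transverse chain*. This is the induced chain of Refs. [10,11].

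We say that $F$ is *bound* if the transverse chain has a normalizable steady state $\pi_F$. Its velocity is then

$$v_F=\sum_{\alpha}\pi_F(\alpha)\sum_\beta W_{\beta\alpha}\,(x_\beta-x_\alpha),\tag{1}$$

where $\alpha$ runs over transverse states. The bulk is always bound, and we write $v=v_\Pi$. A wall with outward normal $\mathbf n$ is bound exactly when $\mathbf n\cdot v>0$.

In one dimension, the winding number of Ref. [5] is $\mathrm{sgn}\,v$. A bound edge of a polygon is itself a one-dimensional system, with the transverse state as its internal label. We therefore take the sign of its velocity as its winding number.

Let $d=2$ and $v\neq0$. The bound edges form one arc $F_1,\dots,F_q$, ordered counterclockwise, with $F_j$ running from the vertex $o_{j-1}$ to the vertex $o_j$. Set $w_j=+1$, $-1$, or $0$ according as $v_{F_j}$ is counterclockwise, clockwise, or zero. Set also $w_0=+1$ and $w_{q+1}=-1$. We call $o_j$ a *sink* if $(w_j,w_{j+1})=(+1,-1)$, so the number of sinks is

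$$n_{\rm s}=\#\{0\le j\le q:\ w_j=+1,\ w_{j+1}=-1\}.\tag{2}$$

If no $w_j$ vanishes, then $n_{\rm s}\ge1$.

Suppose that no $w_j$ vanishes and $n_{\rm s}=1$. From a point $y\in\Pi$, move with velocity $v$ until the arc is reached, and then follow the arc with the velocities $v_{F_j}$. This path arrives at the sink after a time $T(y)$. We put $T_*=\sup_yT(y)$.

***Spectral gap.—*** Our first result covers every translationally invariant system in a polygon.

**Theorem 1.** *Let $d=2$.*

*(I) If $v\ne0$, all $w_j\ne0$, and $n_{\rm s}=1$, the gap is open and protected. The steady state is exponentially localized at the sink, and $\tau(\varepsilon)/N\to T_*$ for every $\varepsilon\in(0,1)$.*

*(II) If $v\ne0$, all $w_j\ne0$, and $n_{\rm s}\ge2$, at least $n_{\rm s}$ eigenvalues, counted with multiplicity, satisfy $\mathrm{Re}\,z\ge-e^{-cN}$. In particular $\Delta\le e^{-cN}$. Moreover, $\tau\ge e^{cN}$.*

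*(III) If $v=0$ or some $w_j=0$, then $\Delta\le CN^{-2}\log N$ and $\tau\ge cN^2$.*

*Thus the gap stays open exactly in case (I). This case is equivalent to*

$$0\notin\mathrm{conv}\{v_F:\ F\text{ bound},\ \dim F\ge1\}.\tag{3}$$

Condition (3) says that there is one direction along which the bulk and all bound faces of positive dimension move forward. It makes sense in every dimension.

**Theorem 2.** *Consider a translationally invariant system in any dimension.*

*(i) If (3) holds, the gap is open and protected, the steady state is exponentially localized at one vertex, and $cN\le\tau\le CN$.*

*(ii) If $v_F=0$ for a bound face with $\dim F\ge1$, the gap is not protected. If this face is the bulk or a wall, then $\Delta\le CN^{-2}\log N$ and $\tau\ge cN^2$.*

An example shows that phase (II) occurs and that no bulk invariant can replace Eq. (2). Take $K=2$ and the following rates, up to a common factor:

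- In state 1, hop right and switch to state 2 at rate 2, or hop down at rate 1.
- In state 2, hop up and switch to state 1 at rate 2, or hop left at rate 1.
- In both states, make each of the four nearest-neighbor hops, and switch on site, at an additional rate $h\in(0,1/6)$.

By symmetry the two labels are equally likely in the bulk, so $v=(1/2,1/2)$.

Consider the transverse steady state of a right wall. Let $f$ be the probability of state 2, $g$ the probability of being in state 1 off the wall, and $u$ the probability of being on the wall. Balance of the labels and vanishing of the normal current give

$$2g+h(1-f)=(2+h)f,\qquad 2g=f+hu.$$

Hence $(1+2h)f=h(1+u)$ and $f\le2h$. The upward velocity is $2f-(1-f)\le6h-1<0$, opposite to that of the bulk. By symmetry, the velocity on a top wall points left.

In a square, therefore, $(w_0,w_1,w_2,w_3)=(+,-,+,-)$, and the gap is exponentially small. In the triangle $0\le x_2\le x_1\le N$, only the right edge is bound, and $n_{\rm s}=1$. Cutting the square along its diagonal thus opens a protected gap.

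***Sketch of proof.—*** Under (3), choose $a$ with $a\cdot v_F>0$ for all faces in (3). An induction over faces shows that $a\cdot x$ increases on average everywhere except near one vertex. A scale transformation along $a$, corrected by a bounded function, then makes $W$ strictly lossy away from that vertex. This controls the whole spectrum, including boundary modes.

To close the gap, we must exhibit an eigenvalue near zero, and no variational principle is available. We use instead that the sum of all return probabilities is a trace. A vanishing velocity makes this sum exceed one at times of order $N^2$. Several sinks do the same at exponentially long times. Complete proofs are in the Supplementary Material.

***Gap discrepancy problem.—*** A finite gap can coexist with a diverging relaxation time [12,13]. Reference [12] explains a linear divergence by assuming exponentially localized eigenmodes. We show that localization of the steady state and linear relaxation both follow from stability of the gap.

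We test stability by making the holding times random. Let $\Theta=\mathrm{diag}(\theta_\alpha)$, with independent $\theta_\alpha$ uniform on $[1-\eta,1+\eta]$. Then $W\Theta$ is again a transition-rate matrix.

**Theorem 3.** *For any family satisfying (A1) and (A2), in any dimension and with no translation invariance, the following are equivalent. All constants are independent of $N$.*

*(a) There are $\eta\in(0,1/2]$ and $\gamma,p_0>0$ such that $\mathrm{Prob}[\Delta(W\Theta)\ge\gamma]\ge p_0$.*

*(b) There are $\mu,b,R>0$ such that each system has a state $o$ and a function $\varphi\ge0$, with $\varphi_o\le b$, satisfying*

$$\sum_\beta W_{\beta\alpha}e^{\varphi_\beta-\varphi_\alpha}\le-\mu+b\,\mathbf 1\{|\alpha-o|\le R\}\quad\text{for all }\alpha.\tag{4}$$

*(c) The gap is protected.*

*When these conditions hold,*

$$\pi_\alpha\le Ce^{-c|\alpha-o|},\qquad D_\alpha(t)\le Ce^{C|\alpha-o|-ct},\qquad cN\le\tau\le CN.\tag{5}$$

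Condition (b) is a position-dependent version of the scale transformation of Ref. [5], known in probability as a Lyapunov drift condition. The passage from (b) to (c) and (5) uses standard tools. The new implication is (a)$\Rightarrow$(b), which extracts spatial information from eigenvalues alone. Under detailed balance, a gap gives exponential concentration by a variational argument [14]. Without detailed balance, eigenvalues generally control much less [15].

The idea is that a stable gap forces the diagonal entries of $z(z-W)^{-1}$ to omit two complex values. Schottky's theorem then bounds them independently of $N$. Omitted values were used in a similar way for ratios of partition functions by Regts [16].

***Discussion.—*** In two dimensions, a nonzero bulk velocity is necessary for a gap, and the edge winding numbers decide whether one opens. In every dimension, a protected gap forces the steady state to concentrate around a single point. In particular, a steady state spread along an edge or shared between two corners cannot have a protected gap.

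Several questions remain. We do not claim that (3) is necessary for $d\ge3$. In phase (III), we have bounded the gap and the relaxation time on one side only. We also do not know whether the disorder in (a) can be omitted under (A2). Section C shows that it cannot be omitted when (A2) is weakened to irreducibility, although our proof of (a)$\Rightarrow$(b) needs only irreducibility.

### References

[1] Z. Gong *et al.*, Phys. Rev. X **8**, 031079 (2018).

[2] N. Okuma, K. Kawabata, K. Shiozaki, and M. Sato, Phys. Rev. Lett. **124**, 086801 (2020).

[3] A. Murugan and S. Vaikuntanathan, Nat. Commun. **8**, 13881 (2017).

[4] E. Tang, J. Agudo-Canalejo, and R. Golestanian, Phys. Rev. X **11**, 031015 (2021).

[5] T. Sawada, K. Sone, R. Hamazaki, Y. Ashida, and T. Sagawa, Phys. Rev. Lett. **132**, 046602 (2024); arXiv:2301.09832.

[6] T. Sawada, K. Sone, K. Yokomizo, Y. Ashida, and T. Sagawa, arXiv:2405.00458.

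[7] M. Nakagawa and M. Ueda, arXiv:2605.07231.

[8] D. Li and E. Tang, arXiv:2609.38171.

[9] K. Zhang, Z. Yang, and C. Fang, Nat. Commun. **13**, 2496 (2022).

[10] G. Fayolle, V. A. Malyshev, and M. V. Menshikov, *Topics in the Constructive Theory of Countable Markov Chains* (Cambridge University Press, 1995).

[11] T. Ozawa, arXiv:1208.3043; arXiv:1808.06319.

[12] T. Haga, M. Nakagawa, R. Hamazaki, and M. Ueda, Phys. Rev. Lett. **127**, 070402 (2021).

[13] T. Mori and T. Shirai, Phys. Rev. Lett. **125**, 230604 (2020).

[14] M. Gromov and V. D. Milman, Amer. J. Math. **105**, 843 (1983).

[15] J. C. Mehta and L. J. Schulman, "Edge expansion and spectral gap of nonnegative matrices," Proc. SODA (2020).

[16] G. Regts, "Absence of zeros implies strong spatial mixing," arXiv:2111.04809.

[17] M. Hairer and J. C. Mattingly, "Yet another look at Harris' ergodic theorem for Markov chains," Progr. Probab. **63**, 109 (2011).

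[18] L. V. Ahlfors, *Conformal Invariants* (McGraw-Hill, 1973).

[19] O. Penrose and J. L. Lebowitz, Commun. Math. Phys. **39**, 165 (1974).

[20] S. P. Meyn and R. L. Tweedie, *Markov Chains and Stochastic Stability* (Springer, 1993), Chap. 15.

[21] F. Spitzer, *Principles of Random Walk*, 2nd ed. (Springer, 1976).

[22] J. G. Dai, Ann. Appl. Probab. **5**, 49 (1995).

---

# Supplementary Material

Sections A and B prove Theorem 3, Sections D and E prove Theorem 2, and Sections F and G prove Theorem 1. We write $(Lf)(\alpha)=\sum_\beta W_{\beta\alpha}f(\beta)$, and $\mathbb E_\alpha$ for the expectation with initial state $\alpha$.

## A. Relaxation bounds from a scale transformation

We show that (b) implies (5) and (c). In this section, escape rates may be as large as 1.

Put $V=e^\varphi$ and $B=\{\alpha:|\alpha-o|\le R\}$. Equation (4) gives $W_{\beta\alpha}e^{\varphi_\beta-\varphi_\alpha}\le1+b$ for $\beta\ne\alpha$. Applying this along the paths in (A2), we obtain

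$$|\varphi_\alpha-\varphi_\beta|\le C(1+|\alpha-\beta|).\tag{S1}$$

Hence $V(\alpha)\le Ce^{C|\alpha-o|}$ and $LV\le-\mu V+C$.

Along the process, $e^{\mu t}V$ is a supermartingale until the hitting time $T_B$ of $B$. Reaching $B$ takes at least $(|\alpha-o|-R)/l_0$ jumps, each with mean waiting time at least 1. Therefore

$$V(\alpha)\ge\mathbb E_\alpha e^{\mu T_B}\ge(1+\mu)^{(|\alpha-o|-R)/l_0}.\tag{S2}$$

Averaging $LV\le-\mu V+C$ over $\pi$ gives $\sum_\alpha\pi_\alpha V(\alpha)\le C$. With (S2), this proves the first bound in (5).

We use Harris' theorem in the following form [17]. Let a Markov kernel $Q$ satisfy $QV\le\rho V+C_0$, with $\rho<1$. Suppose that $Q(\alpha,o)\ge\vartheta>0$ whenever $V(\alpha)\le R_1$, where $R_1>2C_0/(1-\rho)$. Then

$$\|Q^m(\alpha,\cdot)-\pi\|_1\le C(1+V(\alpha))e^{-cm},$$

with $c,C$ depending only on $\rho,C_0,R_1,\vartheta$.

Take $Q=e^L$, for which the first hypothesis holds with $\rho=e^{-\mu}$. By (S2), the set $\{V\le R_1\}$ lies within a bounded distance of $o$. By (A2), each of its states is joined to $o$ by a path with a bounded number $k$ of jumps. The process follows this path in unit time with probability at least $e^{-1}\delta^k/k!$. The second hypothesis thus holds, and we obtain the second bound in (5).

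That bound gives $\Delta\ge c$ and $\tau\le CN$. For the lower bound on $\tau$, start at a distance of at least half the diameter from $o$. If $c$ is small, then at time $cN$ the particle is still a quarter of the diameter away, with probability tending to one. The steady state gives that region vanishing weight, so $\tau\ge cN$.

Now let $W'$ be a perturbation of size $\eta$, as in the definition of protection. By (S1), the left side of (4) changes by

$$\Big|\sum_{\beta\ne\alpha}(W'-W)_{\beta\alpha}\,(e^{\varphi_\beta-\varphi_\alpha}-1)\Big|\le C\eta.$$

For small $\eta$, the matrix $W'$ satisfies (4) with $\mu/2$ and (A2) with $\delta/2$, and its escape rates are at most 1. The argument above applies to $W'$ and proves (c). Finally, (c) implies (a) with $p_0=1$.

## B. Construction of the scale transformation from a gap that survives disorder

We prove (a)$\Rightarrow$(b). We may assume $\gamma\le1$.

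*Step 1: nine gapped matrices.* Fix two distinct states $\alpha,\beta$. By Fubini's theorem, we can fix all other $\theta$'s so that the pairs $(\theta_\alpha,\theta_\beta)$ with $\Delta(W\Theta)\ge\gamma$ have probability at least $p_0$. Rescale these pairs to a set $E\subset[0,1]^2$. Two applications of Jensen's inequality give

$$\int\prod_{i,j=1}^3\mathbf 1_E(s_i,t_j)\,d^3s\,d^3t\ \ge\ \Big[\int\Big(\int\mathbf 1_E(s,t)\,ds\Big)^3dt\Big]^3\ \ge\ p_0^9.$$

The sextuples in which two $s_i$ or two $t_j$ are closer than $p_0^9/13$ have measure at most $12p_0^9/13$. Hence $E$ contains a $3\times3$ grid with spacings at least $p_0^9/13$.

Let $A=W\Theta$ be the matrix at the center of this grid. The other eight matrices arise by multiplying column $\alpha$ by $\kappa_-$, $1$, or $\kappa_+$, and column $\beta$ by $\kappa'_-$, $1$, or $\kappa'_+$. Here

$$\tfrac13\le\kappa_-,\kappa'_-\le1-c,\qquad 1+c\le\kappa_+,\kappa'_+\le3.$$

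All nine matrices have gap at least $\gamma$. The steady state $\pi^A$ is proportional to $\Theta^{-1}\pi$, so it agrees with $\pi$ within a factor of 3.

*Step 2: diagonal Green functions.* The matrix $g(z)=z(z-A)^{-1}$ is holomorphic in $|z|<\gamma$, and $g_{\alpha\beta}(0)=\pi^A_\alpha$. Let $A'$ be obtained by multiplying column $\alpha$ by $\kappa$, and put $s=1-1/\kappa$. Then

$$z-A'=(z-A-zs\,\mathbf e_\alpha\mathbf e_\alpha^{\mathsf T})\,\big(1+(\kappa-1)\mathbf e_\alpha\mathbf e_\alpha^{\mathsf T}\big),\tag{S3}$$

and consequently

$$\frac{\det(z-A')}{\det(z-A)}=\kappa\,[1-s\,g_{\alpha\alpha}(z)].$$

For $\kappa=\kappa_\pm$, each determinant has a simple zero at $0$ and no other zero in $|z|<\gamma$. Thus $g_{\alpha\alpha}$ omits the two values $a_\pm=\kappa_\pm/(\kappa_\pm-1)$. They satisfy $-C\le a_-<0$ and $1<a_+\le C$.

Schottky's theorem [18] states that a holomorphic function $f$ on the unit disk that omits $0$ and $1$, with $|f(0)|\le1$, is bounded by an absolute constant on $|z|\le1/2$. Apply it to $f(z)=(g_{\alpha\alpha}(\gamma z)-a_-)/(a_+-a_-)$. We obtain

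$$|g_{\alpha\alpha}(z)|\le M\qquad(|z|\le\gamma/2),\tag{S4}$$

where $M$ depends only on $\eta$ and $p_0$. The same bound holds for $g_{\beta\beta}$. It also holds for $g'_{\alpha\alpha}$, where $g'$ belongs to the matrix with column $\beta$ multiplied by $\kappa'_+$.

*Step 3: localization.* Put $s'=1-1/\kappa_+'$. Equation (S3) at the state $\beta$ and the rank-one resolvent formula give

$$s'g_{\alpha\beta}\,g_{\beta\alpha}=(g'_{\alpha\alpha}-g_{\alpha\alpha})(1-s'g_{\beta\beta}).$$

Therefore $H=g_{\alpha\beta}g_{\beta\alpha}$ satisfies $|H|\le C$ on $|z|\le\gamma/2$.

For real $z>0$, we have

$$g(z)=z\sum_{m\ge0}\frac{(1+A)^m}{(1+z)^{m+1}}.$$

The matrix $1+A$ is stochastic and has range $l_0$. Only terms with $m\ge|\alpha-\beta|/l_0$ contribute to $g_{\alpha\beta}$ and $g_{\beta\alpha}$. Hence

$$0\le H(z)\le(1+\gamma/4)^{-2|\alpha-\beta|/l_0}\qquad(\gamma/4\le z\le\gamma/2).$$

We transfer this decay to $z=0$ by subharmonicity, a device used for correlation functions in Ref. [19]. Slit the disk $|z|<\gamma/2$ along $[\gamma/4,\gamma/2]$. The harmonic measure $\omega>0$ of the slit, seen from $0$, is an absolute constant. The two-constants theorem [18] gives

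$$|H(0)|\le\big(\sup_{\rm disk}|H|\big)^{1-\omega}\big(\sup_{\rm slit}|H|\big)^{\omega}.$$

Since $H(0)=\pi^A_\alpha\pi^A_\beta$, we conclude that

$$\pi_\alpha\pi_\beta\le Ce^{-c\gamma|\alpha-\beta|}.\tag{S5}$$

This inequality no longer involves $\Theta$, and it holds for every pair of states.

Let $o$ maximize $\pi$. Then $\pi_\beta^2\le\pi_o\pi_\beta\le Ce^{-c\gamma|\beta-o|}$. Balls in $\mathbb Z^d$ grow polynomially, so a ball of bounded radius around $o$ carries at least half of $\pi$. It follows that $\pi_o\ge3p_1$, for a constant $p_1>0$.

*Step 4: the function $\varphi$.* This step is a quantitative form of Kendall's relation between convergence rates and return times [20]. Take the matrix $A=W\Theta$ of Step 1 with $\alpha=o$. Then $g_{oo}(0)\ge p_1$. By (S4) and the Schwarz lemma,

$$|g_{oo}(z)-g_{oo}(0)|\le2(M+1)|z|/\gamma\qquad(|z|\le\gamma/2).$$

Thus $|g_{oo}|\ge p_1/2$ on the disk $|z|\le\mu_1$, where $\mu_1=\gamma p_1/[4(M+1)]$.

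Let $A^o$ be $A$ with row and column $o$ deleted. Cramer's rule gives

$$g_{oo}(z)=\frac{z\det(z-A^o)}{\det(z-A)},$$

so $A^o$ has no eigenvalue in $|z|\le\mu_1$. By the Perron–Frobenius theorem, the largest real part in its spectrum is attained at a negative real eigenvalue. This eigenvalue is therefore below $-\mu_1$.

Let $T_o$ be the hitting time of $o$ for the process $A$. Then $V(\alpha)=\mathbb E_\alpha e^{\mu_1T_o}$ is finite, with $V\ge1$ and $V(o)=1$. It solves

$$(A^{\mathsf T}+\mu_1)V=\zeta\,\mathbf e_o$$

for some number $\zeta$. Inverting and evaluating at $o$ gives $\zeta=\mu_1/g_{oo}(-\mu_1)$, so $|\zeta|\le2\mu_1/p_1$.

Since $A^{\mathsf T}=\Theta L$, we obtain $LV\le-\frac23\mu_1V$ away from $o$, and $LV(o)\le C$. Hence $\varphi=\log V$ satisfies (4). This completes the proof of Theorem 3. ∎

## C. A fine-tuned gap without localization

Section B uses only (A1) and irreducibility. We show that, in this generality, a gap of $W$ alone does not imply (S5).

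Take states $o,o'$ at site $0$, and states $(j,1),(j,2),(j,3)$ for $1\le j\le N$. Put $\epsilon=1/N$, and define a stochastic matrix $P$ as follows.

- From $o$, go to $(1,1)$ with probability $\epsilon$, and otherwise to $o'$. From $o'$, go to $o$.
- From $(j,1)$, go to $(j,2)$ with probability $\epsilon$. Otherwise go to $(j+1,1)$, or to $(N,3)$ if $j=N$.
- In lanes 2 and 3, move one site to the left, with $(1,2)\to(1,1)$ and $(1,3)\to o'$.

Put $u=\zeta^2$ and $G=\sum_{j=1}^N\epsilon(1-\epsilon)^{j-1}u^j$. Expanding the determinant in disjoint cycles gives

$$\det(1-\zeta P)=[1-(1-\epsilon)u](1-G)-\epsilon(1-\epsilon)^Nu^{N+1}=1-\zeta^2.$$

Hence $W=(P-1)/2$ has $\Delta=1/2$ for every $N$.

However, a stay in $\{o,o'\}$ and an excursion from it both have mean duration of order $N$. An excursion always visits $(N,1)$. Thus $\pi_o\ge c$ and $\pi_{(N,1)}\ge c/N$, which violates (S5).

## D. Drift near the faces and proof of Theorem 2(i)

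The method of this section adapts the induced-chain technique of Refs. [10,11] to a bounded polytope.

From now on we use the discrete-time chain $P=1+W$, which stays put with probability at least $1/2$. The original process is this chain driven by a Poisson clock of rate 1. We write $X_m$ for its position after $m$ steps, and $\mathcal P=1+L$ for its action on functions.

*Preliminary facts.* The chain in $\mathcal C_F$ is irreducible. Indeed, any two of its states can be translated along $F$ to lie far from the other walls of $N\Pi$, where (A2) connects them.

If $F$ is bound, then $X_m/m\to v_F$ almost surely and in mean, by the ergodic theorem. The transverse position is tight, so $v_F$ is parallel to $F$.

Solving the Poisson equation on the internal labels gives vectors $\chi(\sigma)$ such that $X_m+\chi(\sigma_m)-mv$ is a martingale in the bulk. Away from a wall with outward normal $\mathbf n$, the corrected distance $-\mathbf n\cdot(X_m+\chi(\sigma_m))$ therefore has bounded increments and drift $-\mathbf n\cdot v$. By the standard drift criteria [10], negative drift gives return times with exponential tails, and nonnegative drift gives infinite mean return times. So the wall is bound exactly when $\mathbf n\cdot v>0$.

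We also need two geometric facts, valid for each fixed distance $\ell$.

- **(G1)** The walls within distance $\ell$ of a point of $N\Pi$ have a common face.
- **(G2)** In $\mathcal C_F$, the walls within distance $\ell$ of a state have a common face $F'\supsetneq F$, except for finitely many transverse states.

Here the empty set of walls has the bulk as its common face. For (G1), if some walls have no common point, the largest distance to them is at least $cN$ throughout $N\Pi$, by compactness. For (G2), if some walls of the cone meet only in the span of $F$, the largest distance to them is at least $c$ times the distance to that span, by homogeneity.

With $\ell=ml_0$, the first $m$ steps from a state have the same law as in the cone of the common face.

**Lemma 1.** *Let $a\in\mathbb R^d$ and $u\in\mathbb R$ satisfy $a\cdot v_{F'}>u$ for every bound face $F'\supseteq F$. Then, in $\mathcal C_F$,*

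$$f_m(\alpha):=\mathbb E_\alpha[a\cdot(X_m-X_0)]-um\ \ge\ cm-C$$

*for all $\alpha$ and $m$.*

*Proof.* The sequence $\inf_\alpha f_m(\alpha)$ is superadditive, and $|f_m|\le Cm$. It therefore suffices to find one $m$ with $\inf_\alpha f_m>0$.

We use induction on the codimension of $F$. By the induction hypothesis and (G2), there is $m_0$ such that $f_{m_0}\ge1$ outside a finite nonempty set $B$ of transverse states. For the bulk, we let $B$ contain all $K$ transverse states.

Suppose first that $F$ is not bound. Starting in $B$, the probability of being in $B$ after $m$ steps tends to zero. By the strong Markov property, the expected number of visits to $B$ at the times $0,m_0,\dots,(k-1)m_0$ is $o(k)$, uniformly in the initial state. Hence $f_{km_0}\ge k-o(k)$ uniformly.

Suppose next that $F$ is bound. For $\alpha\in B$, we have $f_m(\alpha)/m\to a\cdot v_F-u>0$, so $f_m\ge cm-C$ on $B$. From an arbitrary state, let $J$ be the first $j$ for which the state at time $jm_0$ lies in $B$, capped at $k$. Splitting the displacement at time $Jm_0$ gives

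$$f_{km_0}\ge\mathbb E\,[J+cm_0(k-J)]-C\ge\min(1,cm_0)\,k-C.$$

In both cases the infimum is positive for large $k$. ∎

We next turn a positive drift into an exponential weight. Suppose that $f_m\ge1$ outside a set $B$, with $u=0$. Let $U$ be a positive multiple of $e^{-\lambda a\cdot x}$. Displacements in $m$ steps are bounded, so a Taylor expansion gives, for small $\lambda>0$,

$$\mathcal P^mU\le e^{-\lambda/2}U\quad\text{outside }B.\tag{S6}$$

Put $\rho=e^{-\lambda/(2m)}$ and $V=\sum_{j=0}^{m-1}\rho^{-j}\mathcal P^jU$. Since $\mathcal PV=\rho\,(V-U+\rho^{-m}\mathcal P^mU)$, we obtain

$$U\le V\le CU,\qquad \mathcal PV\le\rho V\ \text{ outside }B,\qquad \mathcal PV\le CV\ \text{ everywhere}.\tag{S7}$$

**Lemma 2.** *Let $F$ be a vertex, and let $a\cdot v_{F'}>0$ for every bound face $F'\supsetneq F$.*

*(1) If $F$ does not maximize $a\cdot x$ on $\Pi$, then $F$ is not bound.*

*(2) If $F$ is the unique maximizer, then $F$ is bound. Moreover, with the origin at the vertex, $\sup_m\mathbb E_\alpha e^{c|X_m|}<\infty$ for every state $\alpha$ of $\mathcal C_F$.*

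*Proof.* By Lemma 1 and (G2), Eqs. (S6) and (S7) hold in $\mathcal C_F$ with a finite nonempty set $B$.

In case (1), the cone contains a state with $U<\min_BU$. By (S6) and optional stopping, the $m$-step chain started there avoids $B$ forever with positive probability. That chain is irreducible, so it is transient, and there is no steady state.

In case (2), $U\ge ce^{c|x|}$ on the cone, and (S7) gives $\mathcal PV\le\rho V+C$. Iteration bounds the expectation of $V$ uniformly in time. This proves the moment bound and hence positive recurrence. ∎

*Proof of Theorem 2(i).* By (3), there is $a$ with $a\cdot v_F>0$ for all bound faces of positive dimension. After a small change of $a$, the function $a\cdot x$ has a unique maximizing vertex $o$ on $\Pi$.

By Lemma 2, no other vertex is bound. Lemma 1 with $u=0$ therefore applies to every face except $o$. Choose $m$ so that $f_m\ge1$ in all these cones. By (G1) and (G2), $f_m\ge1$ throughout $N\Pi$, except within a bounded distance of $No$.

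Apply (S7) with $U=e^{\lambda a\cdot(No-x)}\ge1$. Then $\varphi=\log V$ satisfies (4) with $\mu=1-\rho$, for any state at the vertex $No$. Theorem 3 gives all the assertions. ∎

## E. Vanishing velocities and proof of Theorem 2(ii)

Let $F$ be bound, with $v_F=0$ and $k=\dim F\ge1$. Start the chain from two translates of one transverse state. Choose them a distance of order $N$ from each other and from the walls that do not contain $F$.

Since $X_m/m\to0$, each particle moves only $o(N)$ in any time of order $N$, with probability tending to one. The two distributions remain almost disjoint, so $\tau/N\to\infty$. By Theorem 3, the gap is not protected.

For the quantitative bound, we first relate traces to eigenvalues. By Gershgorin's theorem, each eigenvalue of $W$ satisfies $|z+\frac12|\le\frac12$. Hence $|1+z|^2\le1+\mathrm{Re}\,z$, and

$$\mathrm{Tr}\,P^m\le\sum_z e^{m\,\mathrm{Re}\,z/2}\le1+CN^de^{-m\Delta/2}.\tag{S8}$$

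Now let $F$ be the bulk or a wall. Fix a transverse state, and cut a trajectory in $\mathcal C_F$ at its successive visits to that state. The pieces are independent and identically distributed, and their durations have exponential tails by Section D.

Their displacements have mean zero because $v_F=0$. They generate the lattice parallel to $F$ by irreducibility, and they vanish with positive probability. For the partial sums $S_j$, the local central limit theorem [21] gives

$$\mathrm{Prob}[S_j=0]\ge cj^{-k/2},\qquad \sup_y\mathrm{Prob}[S_j=y]\le Cj^{-k/2}.$$

Fix a small $\varrho>0$. At least $cN^k$ translates of the chosen state lie farther than $3\varrho N$ from all walls that do not contain $F$. Put $J=\lfloor\epsilon N^2\rfloor$, and let $J\le j\le2J$. The constants below do not depend on $\epsilon$.

Suppose that $S_j=0$ and $\max_{i\le j}|S_i|>\varrho N$. Then either the first half of the walk or the reversed second half travels farther than $\varrho N$. Apply Doob's inequality to that half, and the local upper bound to the other half. This gives

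$$\mathrm{Prob}\big[S_j=0,\ \max_{i\le j}|S_i|>\varrho N\big]\le C\epsilon j^{-k/2}.$$

Except with probability exponentially small in $N$, none of the first $2J$ pieces lasts longer than $\varrho N/l_0$, and their total duration is at most $C_1J$.

Thus, for small $\epsilon$, the following event has probability at least $cJ^{-k/2}$: the $j$th piece ends at the initial state at a time in $[J,C_1J]$, and the trajectory has stayed within $2\varrho N$ of that state. Such a trajectory has the same probability in $N\Pi$ as in the cone. Summing over $j$ and over the translates, we find

$$\sum_{J\le m\le C_1J}\mathrm{Tr}\,P^m\ge cN^kJ^{1-k/2}\ge c\,\epsilon^{-k/2}J.$$

For a sufficiently small fixed $\epsilon$, some $m\ge J$ therefore has $\mathrm{Tr}\,P^m\ge2$. Equation (S8) yields $\Delta\le CN^{-2}\log N$.

Doob's inequality also shows that the particle stays within $2\varrho N$ of its starting point for $J$ steps, with probability at least $1-C\epsilon-o(1)$. Two starting points more than $4\varrho N$ apart then give $\tau\ge J/2$. ∎

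## F. Counting sinks and the spectral statements of Theorem 1

Case (III) is contained in Theorem 2(ii). Assume from now on that $v\neq0$ and that no $w_j$ vanishes.

Measure angles from $v$. The outward normals of $F_1,\dots,F_q$ have angles

$$-\pi/2<\psi_1<\dots<\psi_q<\pi/2.$$

For a sink $o_j$, choose a unit vector $a_j$ strictly between the normals of the two edges that meet at $o_j$, with angle $\psi\in(-\pi/2,\pi/2)$. This is possible because at least one of those edges is bound. Then $a_j\cdot v>0$, and $o_j$ is the unique maximizer of $a_j\cdot x$ on $\Pi$.

The counterclockwise unit tangent $t_i$ of $F_i$ satisfies

$$a_j\cdot t_i=\sin(\psi-\psi_i)\quad\begin{cases}>0,&i\le j,\\<0,&i>j.\end{cases}\tag{S9}$$

*One sink.* If $o_j$ is the only sink, then $w_i=+1$ for $i\le j$ and $w_i=-1$ for $i>j$. By (S9), $a_j\cdot v_{F_i}>0$ for every $i$. Hence (3) holds. Theorem 2(i), with $a=a_j$, proves all of case (I) except the limit of $\tau(\varepsilon)/N$.

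*Several sinks.* By (S9), Lemma 2(2) applies at each sink. In each of the $n_{\rm s}$ cones, choose a finite set of states with stationary weight at least $1-1/(4n_{\rm s})$.

Fix a small $\varrho>0$. By the moment bound in Lemma 2, a particle started in one of these sets reaches distance $\varrho N$ within $m$ steps with probability at most $Cme^{-c_1N}$. Take $m=\lfloor e^{c_1N/2}\rfloor$. Up to that time, the chain in $N\Pi$ agrees with the chain in the cone with probability tending to one.

In each cone, the return probability of a state converges to its stationary weight. Therefore

$$\liminf_{N\to\infty}\mathrm{Tr}\,P^m\ge n_{\rm s}-\tfrac14.$$

In (S8), the eigenvalues with $\mathrm{Re}\,z<-m^{-1/2}$ contribute $o(1)$ in total, and each other eigenvalue contributes at most 1. So at least $n_{\rm s}$ eigenvalues satisfy $\mathrm{Re}\,z\ge-m^{-1/2}$. Particles started at different sinks remain separated for $m$ steps, which gives $\tau\ge m/2$. This proves case (II).

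Finally, (3) implies an open gap by Theorem 2(i), and so excludes cases (II) and (III). Hence (3) is equivalent to case (I).

## G. Cutoff in the gapped phase

We take the ballistic scaling limit, following the fluid-limit method of queueing theory [22]. Assume case (I).

Consider the linearly interpolated paths $s\mapsto X_{Ns}/N$, with initial points converging to $y\in\Pi$. These paths are $l_0$-Lipschitz, so their laws are tight. Let $Y$ be a subsequential limit. We show that $Y$ follows the path that defines $T(y)$.

Fix a face $F$ and rational $a,u$ that satisfy the hypothesis of Lemma 1. For a large fixed $m$, the sequence $a\cdot X_{jm}-ujm$ has nonnegative conditional drift while the particle is away from the walls that do not contain $F$. Its martingale part has bounded increments, and is therefore uniformly $o(N)$ over $O(N)$ steps, in probability. It follows that, almost surely, $a\cdot Y(s)-us$ is nondecreasing on every interval on which $Y$ avoids those walls.

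Let $F(s)$ be the smallest face containing $Y(s)$. There are countably many choices of $F,a,u$, and rational half-planes separate points from compact convex sets. Hence, for almost every $s$,

$$\dot Y(s)\in\mathrm{conv}\{v_{F'}:\ F'\supseteq F(s),\ F'\text{ bound}\},\qquad \dot Y(s)\parallel F(s).\tag{S10}$$

The second condition holds because a Lipschitz function has zero derivative almost everywhere on each of its level sets.

Equation (S10) determines the velocity before the sink is reached:

- In the interior and on unbound edges, $\dot Y=v$.
- On a bound edge $F_i$, the only vector between $v$ and $v_{F_i}$ that is parallel to the edge is $v_{F_i}$.
- At a vertex other than the sink, (S10) would require $0$ to lie in the convex hull in (3), because that vertex is not bound. So $Y$ spends zero time there.

The path cannot leave the closed arc of bound edges. An excursion from the arc would start with velocity $v$, which points out of $\Pi$. Therefore $Y$ moves with velocity $v$ until it meets the arc, then follows the arc, and first reaches the sink at time $T(y)$. The Poisson clock does not change this limit.

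*Upper bound.* Fix $\epsilon>0$. By compactness of $\Pi$, the particle comes within $\epsilon N$ of the sink before time $(T_*+\epsilon)N$ with probability tending to one, uniformly in the initial state. The strong Markov property and the second bound in (5) then give

$$\max_\alpha D_\alpha\big((T_*+C\epsilon)N\big)\to0,$$

with $C$ independent of $\epsilon$.

*Lower bound.* For $s<T_*$, choose $y$ with $T(y)>s$. A particle started near $Ny$ is at a distance of order $N$ from the sink at time $sN$, with probability tending to one. The first bound in (5) gives $\max_\alpha D_\alpha(sN)\to1$.

Hence $\tau(\varepsilon)/N\to T_*$ for every $\varepsilon\in(0,1)$. This completes the proof of Theorem 1. ∎
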